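\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\cS}{\mathcal{S}}

\title{A short property~(T) proof for high-rank $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nitsche's theorem that an extension $\Gamma_n$ of $\SAut(F_n)$, and hence $\Aut(F_n)$, has property~(T) once $n$ is large. Beyond the spectral theorem, the argument uses only averages of inner products, and it never multiplies more than three generators.
\end{abstract}

\maketitle

\section{Introduction}

A group with a finite generating set $\cS$ fails to have Kazhdan's property~(T) if it has a unitary representation in which no unit vector is fixed, although unit vectors can be found that $\cS$ moves arbitrarily little. For $\Aut(F_n)$ with $n\geq4$, such representations were ruled out in \cite{KNO,KKN,N1} by large computer calculations, based on a method of Ozawa \cite{O} and Netzer--Thom \cite{NT}.

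For large $n$ there are two proofs that need no computer. Nitsche \cite{N2} takes a limit of harmonic cocycles as $n\to\infty$ and evaluates it on arbitrarily long ``star-shaped'' words, using a cancellation lemma, a reordering lemma and a random walk. Sauer and Schesler \cite{SS} obtain the result from a general criterion, which also covers Brin--Thompson groups and elementary matrix groups. They form an ultralimit of harmonic affine actions, take weak limits of the generators in that action, and prove that these limits are commuting projections onto affine subspaces.

The aim of this note is a simpler proof of Nitsche's theorem in its full form. It concerns the groups $\Gamma_n$ whose presentation is recalled in Section~\ref{sec:setting}.

\begin{theorem}[Nitsche]\label{thm:main}
For every sufficiently large $n$, the group $\Gamma_n$ has property~(T), and therefore so does $\Aut(F_n)$.
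\end{theorem}

We work with one vector $\xi$ in one unitary representation of each $\Gamma_n$. No existence theorem for harmonic cocycles is needed, and no limit space, limit operator or projection is constructed. The main point is that the generators involving a given basis element of $F_n$ can be split into two halves that commute with each other up to a negligible error. A positivity argument then shows that the displacements of $\xi$ by two generators with one common index are nearly orthogonal, and this is incompatible with the commutator relation.

The beginning and the end of the proof are Nitsche's. Lemma~\ref{lem:count} is a finite form of \cite[Lemma~2]{N2}; the count behind it goes back to \cite{KKN} and resembles Knabe's bound for spin chains \cite{K}. The final contradiction uses the same five points as \cite{N2}. Our averages appear in a remark of \cite{N2} and are finite counterparts of the weak limits in \cite{SS}, and both papers use that a commutator avoiding the given basis element can be neglected. What is new is the middle part, Lemmas~\ref{lem:fixed} and~\ref{lem:orthogonal}, which replaces the analysis of long words in \cite{N2} and of affine projections in \cite{SS}. Its positivity argument is modelled on a familiar proof of the Choquet--Deny theorem and on the splitting of cocycles over direct products, cf.~\cite{Sh}.

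\section{Preliminaries on almost harmonic cocycles}

Let $\Gamma$ be generated by a finite set $\cS=\cS^{-1}$ and act unitarily on a Hilbert space. We write $\langle\cdot,\cdot\rangle$ for the real part of the inner product. A vector $\xi$ defines the cocycle $c(g)=\xi-g\xi$, which satisfies $c(gh)=c(g)+gc(h)$. If $X,Y\in\Gamma$ commute, then
\begin{equation}\label{eq:square}
\|c(Y)-Xc(Y)\|^2=\big\langle c(X)+c(X^{-1}),\,c(Y)+c(Y^{-1})\big\rangle,
\end{equation}
since both sides equal $\langle(2-X-X^{-1})(2-Y-Y^{-1})\xi,\xi\rangle$.

The Laplacian $\Delta=\sum_{X\in\cS}(1-X)$ is self-adjoint, with $\Delta\xi=\sum_{\cS}c(X)$ and $2\langle\Delta\xi,\xi\rangle=\sum_{\cS}\|c(X)\|^2$. If $\Gamma$ lacks property~(T), there is thus a representation in which $0$ belongs to the spectrum of $\Delta$ but is not an eigenvalue. Any $\xi\neq0$ in the spectral subspace for $[0,2]$ has $\|\Delta\xi\|^2\leq2\langle\Delta\xi,\xi\rangle\neq0$, that is,
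\begin{equation}\label{eq:harmonic}
\Big\|\sum_{X\in\cS}c(X)\Big\|^2\leq\sum_{X\in\cS}\|c(X)\|^2\neq0.
\end{equation}

\section{The setting for \texorpdfstring{$\Gamma_n$}{Gamma n} in high rank}\label{sec:setting}

By a \emph{letter} we mean a basis element of $F_n$ or its inverse. The inverse of a letter $a$ is written $\bar a$, and the pair $\{a,\bar a\}$ is called its \emph{place}. The group $\Gamma_n$ is generated by the set $\cS$ of the $4n(n-1)$ symbols $E_{ab}$, where $a,b$ are letters in different places. With $[X,Y]=XYX^{-1}Y^{-1}$, its defining relations are
\begin{subequations}
\begin{align}
E_{ab}E_{a\bar b}&=1,\label{eq:inverse}\\
[E_{ab},E_{xy}]&=1,\label{eq:disjoint}\\
[E_{xa},E_{\bar xb}]=[E_{ax},E_{b\bar x}]=[E_{ax},E_{bx}]&=1,\label{eq:commute}\\
[E_{ax},E_{xb}]&=E_{ab},\label{eq:pentagon}
\end{align}
\end{subequations}
for all letters $a,b,x,y$ in pairwise different places. The Nielsen automorphisms $a\mapsto ab$, composed from left to right, satisfy these relations and generate the subgroup $\SAut(F_n)$ of index two in $\Aut(F_n)$, see \cite{G}. Property~(T) passes to quotients and to overgroups of finite index \cite[Theorems~1.3.4 and~1.7.1]{BHV}, so it is enough to prove Theorem~\ref{thm:main} for $\Gamma_n$.

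Suppose from now on that $\Gamma_n$ lacks property~(T) for all $n$ in an infinite set $\mathcal N$ of integers $n\geq4$. For each of them choose $\xi$ as in \eqref{eq:harmonic}.

The finite group $\Lambda$ of signed permutations of the basis acts on $\Gamma_n$ by $\lambda(E_{ab})=E_{\lambda a,\lambda b}$. Replace the representation by the direct sum of its compositions with all $\lambda\in\Lambda$, and $\xi$ by $(\xi,\dots,\xi)$. This multiplies both sides of \eqref{eq:harmonic} by $|\Lambda|$, and it gives the \emph{symmetry}
\[
\langle\lambda(p)\xi,\lambda(q)\xi\rangle=\langle p\xi,q\xi\rangle
\qquad(\lambda\in\Lambda,\ p,q\in\R\Gamma_n).
\]
As $\Lambda$ is transitive on $\cS$, we can scale $\xi$ so that $\|c(X)\|=1$ for all $X\in\cS$.

For numbers or vectors, $u\approx v$ will mean that the norm of $u-v$ tends to $0$ as $n\to\infty$ in $\mathcal N$, uniformly in the letters involved. For nonempty $T\subset\cS$ we use the averages
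\[
L_T=\frac1{|T|}\sum_{X\in T}(1-X),\qquad m_T=L_T\xi=\frac1{|T|}\sum_{X\in T}c(X).
\]
They satisfy $\|L_T\|\leq2$ and $\|m_T\|\leq1$, and for every vector $w$
\begin{equation}\label{eq:energy}
\langle L_Tw,w\rangle=\frac1{2|T|}\sum_{X\in T}\|w-Xw\|^2\geq0.
\end{equation}
The places of $E_{ab}$ are those of $a$ and $b$. Two generators are \emph{disjoint} if they share no place and \emph{adjacent} if they share exactly one. The \emph{star} $\cS(x)$ consists of the $8(n-1)$ generators that involve the place of $x$.

\begin{lemma}\label{lem:count}
Disjoint generators $X,Y$ satisfy $\langle c(X),c(Y)\rangle\approx0$ and $Xc(Y)\approx c(Y)$. Moreover, $m_{\cS(x)}\approx0$ for every letter $x$.
\end{lemma}

\begin{proof}
By symmetry, $\delta=\langle c(X),c(Y)\rangle$ is the same for all $16n(n-1)(n-2)(n-3)$ ordered disjoint pairs, and $\mu=\|m_{\cS(x)}\|^2$ is the same for all $x$. Disjoint generators commute, so \eqref{eq:square} gives $\|c(Y)-Xc(Y)\|^2=4\delta$. In particular $\delta\geq0$.

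Add up $\|\sum_{X\in\cS(x)}c(X)\|^2$ over the $n$ stars. Each term $\langle c(X),c(Y)\rangle$ occurs once for each place shared by $X$ and $Y$. Hence
\[
16n(n-1)(n-2)(n-3)\,\delta+64n(n-1)^2\mu
=\Big\|\sum_{X\in\cS}c(X)\Big\|^2+{\sum}'\langle c(X),c(Y)\rangle,
\]
where $\sum'$ runs over the $8|\cS|$ ordered pairs that share both places. By \eqref{eq:harmonic} the right side is at most $9|\cS|$. Dividing by $|\cS|$ leaves
\begin{equation}\label{eq:count}
4(n-2)(n-3)\,\delta+16(n-1)\,\mu\leq9,
\end{equation}
so $\delta\approx0$ and $\mu\approx0$.
\end{proof}

\section{Proof of the main result}

Fix a letter $x$. Its stabilizer in $\Lambda$ has four orbits on $\cS(x)$, each of size $2(n-1)$, which we call the \emph{types}:
\[
R_x=\{E_{xa}\}_a,\qquad R_{\bar x}=\{E_{\bar xa}\}_a,\qquad
C_x=\{E_{ax}\}_a,\qquad C_{\bar x}=\{E_{a\bar x}\}_a.
\]
Let $T$ be a nonempty union of types, and put $f_T(g)=\langle c(g),m_T\rangle$. A generator outside the star is disjoint from all but a fraction $2/(n-1)$ of $T$. Averaging Lemma~\ref{lem:count} over $T$ therefore gives
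\begin{equation}\label{eq:outside}
Zm_T\approx m_T\quad\text{and}\quad f_T(Z)\approx0\qquad\text{for }Z\in\cS\setminus\cS(x).
\end{equation}
The cocycle identity reads $f_T(gh)=f_T(g)+f_T(h)+\langle c(h),g^{-1}m_T-m_T\rangle$. If $h$ is a product of at most two generators, then $\|c(h)\|\leq2$, and so
\begin{equation}\label{eq:additive}
gm_T\approx m_T\quad\text{implies}\quad f_T(gh)\approx f_T(g)+f_T(h).
\end{equation}
The next lemma comes down to the fact that additive functions vanish on commutators.

\begin{lemma}\label{lem:fixed}
If $T$ is a nonempty union of types and $\langle L_Tm_T,m_T\rangle\approx0$, then $m_T\approx0$.
\end{lemma}

\begin{proof}
By symmetry, $\|m_T-Xm_T\|$ is constant as $X$ runs through a type. So \eqref{eq:energy} shows that $Xm_T\approx m_T$ for every $X\in T$. Relation \eqref{eq:pentagon} gives
\[
E_{xa}=[E_{xb},E_{ba}],\qquad E_{ax}=[E_{ab},E_{bx}],
\]
and likewise for $\bar x$. Thus every $X\in T$ is a commutator $[Y,Z]$ of two generators, one in $T$ and one outside the star. All of $X,Y,Z$ nearly fix $m_T$, so applying \eqref{eq:additive} to $YZ=XZY$ yields
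\[
f_T(Y)+f_T(Z)\approx f_T(X)+f_T(Z)+f_T(Y).
\]
Hence $f_T(X)\approx0$. The average of $f_T$ over $T$ is $\|m_T\|^2$.
\end{proof}

We now split the star into the two halves mentioned in the introduction.

\begin{lemma}\label{lem:orthogonal}
Every type $T$ has $m_T\approx0$. Consequently, $\langle c(X),c(Y)\rangle\approx0$ for adjacent generators $X,Y$.
\end{lemma}

\begin{proof}
Put $A=R_x\cup C_{\bar x}$ and $B=R_{\bar x}\cup C_x$. If $X\in A$ and $Y\in B$ are adjacent, then $[X,Y]$ is trivial or a generator outside the star, the four cases being
\[
[E_{xa},E_{\bar xb}]=[E_{a\bar x},E_{bx}]=1,\qquad
[E_{xa},E_{bx}]=E_{b\bar a},\qquad
[E_{a\bar x},E_{\bar xb}]=E_{ab}.
\]
Let $T$ be $B$ or $C_x$. Since $XY=[X,Y]\,YX$, it follows from \eqref{eq:outside} and \eqref{eq:additive} that
\[
0\approx f_T(XY)-f_T(YX)=\big\langle(1-Y)c(X)-(1-X)c(Y),\,m_T\big\rangle.
\]
Average the last expression over all $(X,Y)\in A\times T$. It is bounded by $4$ in absolute value, and only a fraction $1/(n-1)$ of these pairs are not adjacent. We obtain
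\begin{equation}\label{eq:swap}
\langle L_Am_T,m_T\rangle\approx\langle L_Tm_A,m_T\rangle.
\end{equation}

First take $T=B$. Lemma~\ref{lem:count} says that $m_A\approx-m_B$, so \eqref{eq:swap} becomes
\[
\langle L_Am_B,m_B\rangle+\langle L_Bm_B,m_B\rangle\approx0.
\]
Both terms are nonnegative, so both tend to $0$. Lemma~\ref{lem:fixed} gives $m_B\approx0$, and with it $m_A\approx0$.

Next take $T=C_x$. Now \eqref{eq:swap} says that $\langle L_Am_T,m_T\rangle\approx0$. The inverses of the elements of $T$ make up one half of $A$, so $\langle L_Tm_T,m_T\rangle\leq2\langle L_Am_T,m_T\rangle$ by \eqref{eq:energy}. Lemma~\ref{lem:fixed} gives $m_{C_x}\approx0$, and then $m_{R_{\bar x}}=2m_B-m_{C_x}\approx0$. Exchanging $x$ and $\bar x$ settles the other two types.

Finally, let $X,Y$ be adjacent, choose $x$ in their common place, and let $T$ be the type of $Y$. All but two elements $Y'\in T$ are adjacent to $X$, and for these $\langle c(X),c(Y')\rangle=\langle c(X),c(Y)\rangle$ by symmetry. Therefore $\langle c(X),c(Y)\rangle\approx\langle c(X),m_T\rangle\approx0$.
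\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generators $X=E_{ax}$, $Y=E_{xb}$ and $Z=E_{ab}$ are pairwise adjacent, and they remain so if some of them are inverted. As $Y$ and $Z$ commute by \eqref{eq:commute}, identity \eqref{eq:square} and Lemma~\ref{lem:orthogonal} give $Zc(Y)\approx c(Y)$. Relation \eqref{eq:pentagon} says that $XYX^{-1}=ZY$, whence
\[
XY\big(c(X^{-1})-c(Y^{-1})\big)=X\xi-ZY\xi=c(ZY)-c(X)\approx c(Z)+c(Y)-c(X).
\]
Take squared norms. By Lemma~\ref{lem:orthogonal}, the left side is a sum of two nearly orthogonal unit vectors and the right side is a sum of three. Thus $2\approx3$, which is absurd. So only finitely many $\Gamma_n$ lack property~(T).
\end{proof}

\begin{remark}
The same proof gives a spectral gap that is linear in $n$. Suppose that for infinitely many $n$ the Laplacian of $\Gamma_n$ has, in some representation, a spectral value $t_n>0$ with $t_n/n\to0$. Choose $\xi\neq0$ in the spectral subspace for $(0,2t_n]$. The only change is that the $9$ in \eqref{eq:count} becomes $8+t_n$, so Lemma~\ref{lem:count} still holds and we reach the same contradiction. Hence there is an $\varepsilon>0$ such that, for large $n$, the spectrum avoids $(0,\varepsilon n)$ in every representation. The Kazhdan constant of $(\Gamma_n,\cS)$ is then at least $\sqrt{\varepsilon/(2n)}$. For $\SAut(F_n)$, an explicit bound of this order was obtained by computer in \cite{KKN}.
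\end{remark}

\begin{remark}
The arXiv version of \cite{N2} ends by asking whether the relation $[E_{ax},E_{bx}]=1$ can be omitted. It can, because it follows from \eqref{eq:inverse} and \eqref{eq:pentagon}. With $X,Y,Z$ as above, relation \eqref{eq:pentagon} for $b$ and for $\bar b$ reads $XYX^{-1}=ZY$ and $XY^{-1}X^{-1}=Z^{-1}Y^{-1}$. Inverting the second equation gives $ZY=YZ$, which is the relation in question with the letters renamed.
\end{remark}

\end{document}
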